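\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bV}{\mathbb V}
\newcommand{\calX}{\mathcal X}
\newcommand{\calY}{\mathcal Y}
\newcommand{\calM}{\mathcal M}
\newcommand{\calH}{\mathcal H}
\newcommand{\calE}{\mathcal E}
\newcommand{\HX}{\mathbb H_{\mathcal X}}
\newcommand{\HY}{\mathbb H_{\mathcal Y}}
\newcommand{\la}{\lambda}
\newcommand{\veps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
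\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\linspan}{span}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{Sharp error bounds for kernel EDMD and the limits of its optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kernel Extended Dynamic Mode Decomposition (kEDMD) approximates the Koopman operator of a deterministic or stochastic system from i.i.d.\ data. We bound its prediction error in the operator norm from the Reproducing Kernel Hilbert Space (RKHS) to $L^2$, assuming neither a spectral gap nor invariance of the RKHS. We then determine, up to constant factors, both the worst-case error of kEDMD and the minimax error over all estimators, for every regularity exponent $\alpha>0$, eigenvalue exponent $\beta$ and embedding exponent $\tau$. The two have the same order if and only if $\alpha+\beta>\tau$. Otherwise, every method confined to the kernel features at the data points is suboptimal, and we construct an estimator which attains the minimax rate without knowing the sampling distribution. The upper bounds for kEDMD extend to control-affine systems.
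\end{abstract}
\maketitle

\section{Introduction}

\noindent The Koopman operator propagates observables along a dynamical system. As it is linear, it can be fitted to data by least squares on a dictionary of functions, which is known as Extended Dynamic Mode Decomposition (EDMD, \cite{wkr}). In kernel EDMD (kEDMD, \cite{wrk}), one uses the kernel features at the $m$ data points as dictionary and stabilizes the fit by truncating the Gram matrix to some rank $r$.

Philipp, Schaller, Worthmann, Peitz, and N\"uske \cite[Theorem 4.2]{source}, building on \cite{acha}, bounded the error of this estimator for i.i.d.\ samples from a distribution which need not be invariant. Their result requires the first $r+1$ Mercer eigenvalues to be simple, and its constant contains the inverse of the smallest gap between them. For the full error, it also requires Koopman invariance of the Reproducing Kernel Hilbert Space (RKHS).

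The closest further result is due to Kostic, Lounici, Novelli, and Pontil \cite[Theorem 2]{klnp}. We describe it in terms of the exponents $\alpha,\beta,\tau$ from Section~\ref{ss:classes}, where $\alpha=1$ corresponds to invariance of the RKHS. For an invariant measure and $\alpha\in[1,2]$, they bound the error of Tikhonov-regularized kEDMD by $\sqrt{\la_{r+1}}+O(m^{-\alpha/(2\alpha+2\beta)})$, once $m$ is large in terms of the gap at the $r$-th eigenvalue. They also prove a minimax lower bound for $\alpha\ge1$ and discuss upper bounds for $\alpha<1$. Uniform bounds in terms of the fill distance were obtained for invariant spaces in \cite{kpssw,hpsw}. A bound of order $m^{-1/2}$ is stated in \cite{oor}; by Theorem~\ref{t:minimax} below, invariance and boundedness of the kernel alone cannot give this order uniformly.

Related rates are known in kernel regression. For ridge regression, Fischer and Steinwart \cite{fs} prove the rate $m^{-\alpha/(2\alpha+2\beta)}$ if $\alpha+\beta>\tau$, and $(m^{-1}\ln^pm)^{\alpha/(2\tau)}$ for any $p>1$ otherwise. They point to the optimal rate for $\alpha<\tau$ as a long-standing problem. Optimality of spectral methods for $\alpha+\beta>\tau$ is shown in \cite{zll}. Vector-valued outputs are treated in \cite{msmgl} under a Hilbert--Schmidt regularity condition, which for $\alpha=1$ excludes even the identity operator on an infinite-dimensional RKHS. For $\alpha+\beta\le\tau$, we are not aware of matching bounds in the Koopman setting, either for kEDMD or for the minimax error.

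In this work, we remove the gap and invariance assumptions from the bound on the full error, and we settle both optimality questions for all exponents. The upper bound combines the relative concentration of covariance operators, as in \cite{cdv,fs}, with the Sylvester equation argument of Davis and Kahan \cite{dk}. The failure of kEDMD for $\alpha+\beta\le\tau$ is akin to the gap between linear and non-linear predictors in distribution-free linear regression \cite{fw,vz}.

\section{Summary of the key results}\label{s:summary}
Let $K$ be the Koopman operator, $\wh K_r$ its kEDMD estimator, $\kappa$ the supremum of the kernel, $\la_1\ge\la_2\ge\dots$ the Mercer eigenvalues, and $P_r$ the projection onto the first $r$ Mercer eigenfunctions. Errors are measured in the operator norm from the RKHS $\HY$ to $L^2(\calX;\mu)$.

\smallskip
\noindent\textbf{First main result: error bound without spectral gaps}, cf.\ Theorem~\ref{t:main}. Let $\delta\in(0,1)$, $\la_r>0$, $\ell_r=\ln\frac{48\kappa}{\la_r\delta}$, and $m\ge192\kappa\ell_r/\la_r$. If $K\HY\subset\HX$, then with probability at least $1-\delta$,
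\begin{equation}\label{e:intro1}
\|K-\wh K_r\|\le\Big(\sqrt{\la_{r+1}}+25\sqrt{\frac{\kappa\ell_r}{m}}\Big)\|K\|_{\HY\to\HX}+4\sqrt{\frac{\kappa r\ln(6/\delta)}{m}}.
\end{equation}
The theorem also bounds the full error without invariance. The projection $P_r$ is unambiguous only if $\la_r>\la_{r+1}$. In that case, with probability at least $1-\delta$ and without invariance,
\begin{equation}\label{e:intro2}
\|P_rK-\wh K_r\|\le37\kappa\,\frac{\sqrt{\la_r}}{\la_r-\la_{r+1}}\sqrt{\frac{\ell_r}{m}}.
\end{equation}
In both corresponding bounds of \cite{source}, the coefficient of $m^{-1/2}$ is of order $r/(\la_r\min_{j\le r}(\la_j-\la_{j+1}))$. For $\la_j=j^{-1/\beta}$ and the best rank, \eqref{e:intro1} improves the resulting rate from $m^{-1/(10+8\beta)}$ to $m^{-1/(2+2\beta)}$.

For the other two results, fix $\delta\in(0,\frac18)$ and the class $\calM=\calM(\alpha,\beta,\tau,B)$ from Section~\ref{ss:classes} with $B$ sufficiently large. The \emph{worst-case error} of an estimator is the smallest bound which, for each model in $\calM$, holds with probability at least $1-\delta$. The worst case includes the choice of the kernel.

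\smallskip
\noindent\textbf{Second main result: the exact rate of kEDMD}, cf.\ Corollary~\ref{c:rates} and Theorems~\ref{t:span} and~\ref{t:minimax}. For all $\alpha>0$ and $0<\beta\le\tau\le1$, the worst-case error of kEDMD with the best choice of rank is of order
\[
\max\Big\{m^{-\frac{\alpha}{2(\alpha+\beta)}},\ \Big(\frac{\ln m}{m}\Big)^{\frac{\alpha}{2\tau}}\Big\}.
\]
For deterministic systems and $\alpha\le1$, it is of order $(m^{-1}\ln m)^{\alpha/(2\tau)}$. In particular, the logarithm is necessary.

\smallskip
\noindent\textbf{Third main result: the minimax rate}, cf.\ Theorems~\ref{t:minimax} and~\ref{t:optimal}. For all $\alpha>0$ and $0<\beta\le\tau\le1$, the smallest worst-case error among all estimators is of order $m^{-\frac{\alpha}{2(\alpha+\beta)}}$, whether or not $\mu$ is known. Hence, kEDMD is rate-optimal if and only if $\alpha+\beta>\tau$.

\smallskip
Section~\ref{s:setting} fixes the notation. The upper bounds for kEDMD are proved in Section~\ref{s:upper} and the lower bounds in Section~\ref{s:lower}. Section~\ref{s:optimal} constructs the optimal estimator, and Section~\ref{s:control} treats control systems.

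\section{Setting}\label{s:setting}

\subsection{Systems and Koopman operators}
A \emph{model} consists of closed sets $\calX\subset\calY\subset\R^d$, a Borel probability measure $\mu$ on $\calX$, a Markov kernel $\rho$ from $\calX$ to $\calY$, and a continuous symmetric positive semidefinite kernel $k$ on $\calY$ with $\kappa:=\sup_yk(y,y)\in(0,\infty)$. The main example for $\rho$ is the time-$t$ transition kernel of a stochastic differential equation (SDE)
\[
dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t
\]
with Lipschitz coefficients. Our upper bounds hold for all Markov kernels, while our lower bounds use only such SDEs.

Let $\HY$ and $\HX$ be the (separable) RKHSs of $k$ on $\calY$ and $\calX$, with feature maps $\Phi_\calY$ and $\Phi_\calX$. We write $L^2=L^2(\calX;\mu)$, with norm $\|\cdot\|_2$, and $v\otimes w=\ip{\cdot}{w}v$. The Koopman operator $K:\HY\to L^2$ is given by
\[
(K\psi)(x)=\int\psi(y)\,\rho(x,dy)=\ip{\psi}{F(x)},\qquad F(x):=\int\Phi_\calY(y)\,\rho(x,dy).
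\]
Since $\|F(x)\|\le\sqrt\kappa$, it is Hilbert--Schmidt with $\|K\|\le\sqrt\kappa$.

\subsection{Covariance operators}
Let $S:\HX\to L^2$ be the inclusion, and set
\[
C=S^*S,\qquad T=SS^*,\qquad C_{\calX\calY}=S^*K,\qquad C_\la=C+\la I.
\]
Let $\la_1\ge\la_2\ge\dots$ be the positive eigenvalues of $C$, followed by zeros if there are finitely many, and let $\la_0=\infty$. Then $\sum_{j\ge1}\la_j\le\kappa$. For $\la_j>0$, choose eigenfunctions $e_j\in\HX$ which are orthonormal in $L^2$. The functions $\sqrt{\la_j}e_j$ form an orthonormal basis of $(\ker C)^\perp$, and this space contains $\Phi_\calX(x)$ for $\mu$-a.e.\ $x$. Hence $\|C_\la^{-1/2}\Phi_\calX(x)\|^2=\sum_j\frac{\la_j}{\la_j+\la}e_j(x)^2$ a.e. For $\la>0$ we put
\[
N(\la):=\max\Big\{1,\ \esssup_x\|C_\la^{-1/2}\Phi_\calX(x)\|^2\Big\}\le\max\{1,\kappa/\la\}.
\]
By $P_r$ we denote the orthogonal projection in $L^2$ onto $\linspan\{e_1,\dots,e_r\}$. For bounded $G:\HY\to\HX$, we write $\|K-SG\|_\infty=\esssup_x\|F(x)-G^*\Phi_\calX(x)\|$. This is the norm of $K-SG$ as an operator into $L^\infty(\calX;\mu)$.

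\subsection{Data samples and kernel EDMD}
The data $(x_i,y_i)$, $i=1,\dots,m$, are i.i.d.\ with law $\rho(x,dy)\,d\mu(x)$. The \emph{noise level} $\varsigma$ is the essential supremum of $\|\Phi_\calY(y_1)-F(x_1)\|$. We always have $\varsigma\le2\sqrt\kappa$, and $\varsigma=0$ for deterministic systems. Define $\wh S:\HX\to\R^m$ and $\wh Z:\HY\to\R^m$ by
\[
\wh Sf=m^{-1/2}(f(x_i))_{i=1}^m,\qquad\wh Z\psi=m^{-1/2}(\psi(y_i))_{i=1}^m,
\]
and let $\wh C=\wh S^*\wh S$ and $\wh C_{\calX\calY}=\wh S^*\wh Z$. Let $\wh\la_j$ be the eigenvalues of $\wh C$, with the same conventions as above. Let $\wh P$ be the orthogonal projection onto the span of $r$ leading eigenvectors, where ties are broken using only the $x_i$. Set $\wh P^\perp=I-\wh P$, and let $[\wh C]_r^\dagger$ be the pseudo-inverse of $\wh C\wh P$. The kEDMD estimator of \cite{source}, regarded as a map into $L^2$, is
\[
\wh K_r=S[\wh C]_r^\dagger\wh C_{\calX\calY}=L\wh Z,\qquad L:=S[\wh C]_r^\dagger\wh S^*.
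\]
Its range lies in $\bV:=\linspan\{k(x_i,\cdot):i=1,\dots,m\}$.

\subsection{Regularity classes}\label{ss:classes}
For $\alpha>0$, $0<\beta\le\tau\le1$, and $B\ge1$, let $\calM=\calM(\alpha,\beta,\tau,B)$ be the class of models with $\kappa\le B$ which satisfy the following conditions, cf.\ \cite{fs,klnp}:
\begin{enumerate}
\item[(R)] $K=T^{\alpha/2}A$ for some $A:\HY\to L^2$ with $\|A\|\le B$;
\item[(D)] $\la_j\le Bj^{-1/\beta}$ for all $j\ge1$;
\item[(E)] $\sum_j\la_j^\tau e_j(x)^2\le B$ for $\mu$-a.e.\ $x$.
\end{enumerate}
Condition (D) with $\beta=1$ and condition (E) with $\tau=1$ follow from $\kappa\le B$. Invariance of the RKHS gives (R) with $\alpha=1$, and the condition becomes weaker as $\alpha$ decreases. Constants hidden in $\lesssim$ depend at most on $\alpha,\beta,\tau,B$.

\section{Bound on the Koopman prediction error}\label{s:upper}
We begin with a standard consequence of the matrix Bernstein inequality.

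\begin{prop}\label{p:conc}
Let $v_1,\dots,v_m$ be i.i.d.\ random vectors in a separable Hilbert space with $\|v_1\|^2\le N$ a.s.\ and $\|\Sigma\|\le1$, where $\Sigma=\bE[v_1\otimes v_1]$. If $N,\ell\ge1$ and $\eta:=\sqrt{3N\ell/m}\le1$, then
\[
\bP\Big(\Big\|\frac1m\sum_{i=1}^mv_i\otimes v_i-\Sigma\Big\|>\eta\Big)\le16Ne^{-\ell}.
\]
\end{prop}
\begin{proof}
By compressing to an increasing sequence of subspaces, we may assume that the dimension is finite. By \cite[Theorem 7.7.1]{tropp}, independent centered symmetric matrices with $\|X_i\|\le N$ and $\sum_i\bE X_i^2\preceq V$ satisfy
\[
\bP\Big(\Big\|\sum_iX_i\Big\|\ge s\Big)\le8\,\frac{\Tr V}{\|V\|}\exp\Big(-\frac{s^2/2}{\|V\|+Ns/3}\Big)\qquad\text{for }s\ge\|V\|^{1/2}+N/3.
\]
Take $X_i=v_i\otimes v_i-\Sigma$ and $V=mN(\Sigma+(1-\|\Sigma\|)\,w\otimes w)$, where $w$ is a leading unit eigenvector of $\Sigma$. Then $\|V\|=mN$ and $\Tr V\le2N\|V\|$. The value $s=m\eta\ge\sqrt{3mN}$ is admissible because $N\le m$, and the exponent is at most $-3m\eta^2/(8N)\le-\ell$.
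\end{proof}

\begin{thm}\label{t:main}
Consider any model. Let $\la>0$ and $\delta\in(0,1)$, and assume that
\[
\eta:=\sqrt{\frac{3N(\la)\ln(48N(\la)/\delta)}{m}}\le\frac18.
\]
{\rm(a)} Let $r$ be a fixed index with $\la_{r+1}\le\la\le\la_r$, or let $r=\#\{j\ge1:\wh\la_j\ge\la\}$. Let $Q$ be the spectral projection of $C$ for $[0,2\la)$. Then for each bounded $G:\HY\to\HX$, with probability at least $1-\delta$,
\begin{equation}\label{e:main}
\begin{split}
\|K-\wh K_r\|\le{}&\sqrt{\la_{r+1}}\,\|QG\|+14\eta\sqrt\la\,\|G\|+2\varsigma\sqrt{\frac{r\ln(6/\delta)}{m}}\\
&+3\|K-SG\|+3\|K-SG\|_\infty\sqrt{\frac{\ln(48m/\delta)}{m}}.
\end{split}
\end{equation}
{\rm(b)} If $\la=\la_r>\la_{r+1}$, then with probability at least $1-\delta$,
\[
\|P_rK-\wh K_r\|\le21\sqrt\kappa\,\frac{\la_r}{\la_r-\la_{r+1}}\,\eta.
\]
\end{thm}

The bounds \eqref{e:intro1} and \eqref{e:intro2} follow by choosing $\la=\la_r$ and, for \eqref{e:intro1}, $G\psi=K\psi$.

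\begin{proof}
\emph{Step 1: Spectral estimates.} By Proposition~\ref{p:conc} with $v_i=C_\la^{-1/2}\Phi_\calX(x_i)$, the event
\begin{equation}\label{e:event}
-\eta C_\la\preceq\wh C-C\preceq\eta C_\la
\end{equation}
has probability at least $1-\delta/3$. We work on this event. The min-max principle gives $|\wh\la_j-\la_j|\le\eta(\la_j+\la)$ for all $j\ge1$. Hence, for either choice of $r$,
\begin{equation}\label{e:eig}
\min\{\la_r,\wh\la_r\}\ge\tfrac34\la,\qquad\max\{\la_{r+1},\wh\la_{r+1}\}\le\tfrac43\la.
\end{equation}
We apply $(1-\eta)C\preceq\wh C+\eta\la I$ on $\ran\wh P$ and on $\ran\wh P^\perp$ to obtain
\begin{align}
\|L\|^2&=\big\|S([\wh C]_r^\dagger)^{1/2}\big\|^2\le\frac{1+\eta\la/\wh\la_r}{1-\eta}\le\frac43,\label{e:L}\\
\|S\wh P^\perp\|^2&\le\frac{\wh\la_{r+1}+\eta\la}{1-\eta}\le\la_{r+1}+\tfrac{16}3\eta\la\le2\la.\label{e:tail}
\end{align}
Let $a\ge\frac34\la$ with $a>\wh\la_{r+1}$, let $E_a$ be the spectral projection of $C$ for $[a,\infty)$, and let $X=C^{1/2}E_a\wh P^\perp$. With inverses taken on $\ran E_a$, we have
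\[
X=C^{-1}X\wh C\wh P^\perp+C^{-1/2}E_a(C-\wh C)\wh P^\perp.
\]
The first summand has norm at most $\|X\|\wh\la_{r+1}/a$. For the second, we use \eqref{e:event} together with $\|C^{-1/2}E_aC_\la^{1/2}\|^2\le\frac73$ and $\|C_\la^{1/2}\wh P^\perp\|^2\le(\wh\la_{r+1}+\la)/(1-\eta)\le\frac83\la$. It follows that
\begin{equation}\label{e:syl}
\sqrt a\,\|E_a\wh P^\perp\|\le\|C^{1/2}E_a\wh P^\perp\|\le\frac52\cdot\frac{a}{a-\wh\la_{r+1}}\,\eta\sqrt\la.
\end{equation}

\emph{Step 2: The truncation error.} We claim that $\|S\wh P^\perp\|\le\sqrt{\la_{r+1}}+6\eta\sqrt\la$. If $\la_{r+1}\ge\la/4$, this follows from \eqref{e:tail}. Otherwise $\wh\la_{r+1}\le\frac{13}{32}\la$, and the claim follows from \eqref{e:syl} with $a=\frac34\la$, since $\|C^{1/2}(I-E_a)\|\le\sqrt{\la_{r+1}}$. Next, \eqref{e:tail} and \eqref{e:syl} with $a=2\la$ give $\|S\wh P^\perp E_{2\la}\|\le\sqrt{2\la}\,\|\wh P^\perp E_{2\la}\|\le\frac{15}2\eta\sqrt\la$. As $Q+E_{2\la}=I$, we conclude that
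\begin{equation}\label{e:bias}
\|S\wh P^\perp G\|\le\sqrt{\la_{r+1}}\,\|QG\|+14\eta\sqrt\la\,\|G\|.
\end{equation}

\emph{Step 3: Proof of} (a). Put $R=K-SG$, $\varrho_i=F(x_i)-G^*\Phi_\calX(x_i)$, and $\xi_i=\Phi_\calY(y_i)-F(x_i)$. Define $\wh R\psi=m^{-1/2}(\ip{\psi}{\varrho_i})_i$ and $\Xi\psi=m^{-1/2}(\ip{\psi}{\xi_i})_i$. Then $\wh Z=\wh SG+\wh R+\Xi$ and $L\wh S=S\wh P$, so that
\begin{equation}\label{e:dec}
K-\wh K_r=R+S\wh P^\perp G-L\wh R-L\Xi.
\end{equation}
Let $\ell=\ln(48m/\delta)$ and $s^2=\max\{\|R\|^2,3\ell\|R\|_\infty^2/m\}$. If $s=0$ or $m<3\ell$, then $\|\wh R\|\le\|R\|_\infty\le s$ a.s. Otherwise, since $\bE[\varrho_i\otimes\varrho_i]=R^*R$, Proposition~\ref{p:conc} applies to $v_i=\varrho_i/s$ with $N=m/(3\ell)$. In both cases, with probability at least $1-\delta/3$,
\begin{equation}\label{e:res}
\|\wh R\|\le\sqrt2\,s\le\sqrt2\,\|R\|+\|R\|_\infty\sqrt{6\ell/m}.
\end{equation}
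Let $\Pi$ be the orthogonal projection in $\R^m$ onto $\ran(\wh S\wh P)$, and let $\pi_1,\dots,\pi_m$ be its columns. Then $L=L\Pi$, $\sum_i\|\pi_i\|^2\le r$, and $\Pi\Xi=m^{-1/2}\sum_i\pi_i\otimes\xi_i$. Given $x_1,\dots,x_m$, these summands are independent and centered. By \cite[Theorem 3.5]{pinelis}, independent centered Hilbert space-valued variables with $\|Z_i\|\le b_i$ satisfy $\bP(\|\sum_iZ_i\|>z)\le2\exp(-z^2/(2\sum_ib_i^2))$. Applying this in the Hilbert--Schmidt norm, we get, with probability at least $1-\delta/3$,
\begin{equation}\label{e:noise}
\|\Pi\Xi\|\le\varsigma\sqrt{2r\ln(6/\delta)/m}.
\end{equation}
Inserting \eqref{e:L}, \eqref{e:bias}, \eqref{e:res}, and \eqref{e:noise} into \eqref{e:dec} proves (a).

\emph{Step 4: Proof of} (b). Let $g=\la_r/(\la_r-\la_{r+1})$ and $P=E_\la$. Both $P$ and $\wh P$ have rank $r$, and hence $\vartheta:=\|P\wh P^\perp\|=\|\wh P(I-P)\|$. If $g\eta\le\frac14$, then $\la-\wh\la_{r+1}\ge\frac12(\la_r-\la_{r+1})$, and \eqref{e:syl} gives $\vartheta\le5g\eta$. If $g\eta>\frac14$, this inequality is trivial.

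Let $G=C^{-1}PS^*K$. Then $SG=P_rK$, $PG=G$, $\|G\|\le\sqrt{\kappa/\la}$, and $\|C_\la^{1/2}G\|\le\sqrt{2\kappa}$. Moreover, $C_{\calX\calY}-CG=(I-P)S^*K$ has norm at most $\sqrt{\kappa\la}$. With $Y=(\wh C_{\calX\calY}-C_{\calX\calY})-(\wh C-C)G$, we have
\[
P_rK-\wh K_r=S\wh P^\perp G-S[\wh C]_r^\dagger(I-P)S^*K-S[\wh C]_r^\dagger Y.
\]
By \eqref{e:eig} and \eqref{e:L}, $\|S[\wh C]_r^\dagger\|\le\frac43\la^{-1/2}$ and $\|S[\wh C]_r^\dagger C_\la^{1/2}\|\le2$. In view of \eqref{e:tail}, the first two terms thus contribute at most $(\sqrt2+\frac43)\sqrt\kappa\,\vartheta\le14\sqrt\kappa\,g\eta$.

Finally, apply Proposition~\ref{p:conc} to $v_i=2^{-1/2}(C_\la^{-1/2}\Phi_\calX(x_i),\kappa^{-1/2}\Phi_\calY(y_i))\in\HX\times\HY$ with $N=N(\la)$. The off-diagonal block yields $\|C_\la^{-1/2}(\wh C_{\calX\calY}-C_{\calX\calY})\|\le2\sqrt\kappa\,\eta$ with probability at least $1-\delta/3$. Together with \eqref{e:event}, this gives $\|C_\la^{-1/2}Y\|\le(2+\sqrt2)\sqrt\kappa\,\eta$. So the third term contributes at most $7\sqrt\kappa\,\eta$, and (b) follows since $g\ge1$.
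\end{proof}

\begin{cor}\label{c:rates}
Consider a model in $\calM$. Let $\ell=\ln(48m/\delta)$, $m\ge192B\ell$, and
\[
\la_*=(192B\ell/m)^{1/\tau},\qquad\la=\max\{\la_*,m^{-1/(\alpha+\beta)}\}.
\]
Choose $r$ as in Theorem~{\rm\ref{t:main}(a)}. Then $\|K-\wh K_r\|\lesssim\sqrt{\ln(6/\delta)}\,\la^{\alpha/2}$ with probability at least $1-\delta$. If $\varsigma=0$ and $\alpha\le1$, the same holds with $\la=\la_*$.
\end{cor}
\begin{proof}
We have $\la_*\le\la\le1$. Since $s/(s+\la)\le(s/\la)^\tau$, condition (E) gives $N(\la)\le B\la^{-\tau}\le m$. Thus $\eta^2\le3B\la^{-\tau}\ell/m\le\frac1{64}$. We apply \eqref{e:main} with $G\psi=\sum_{\la_j\ge2\la}\la_j^{\alpha/2}\ip{A\psi}{e_j}_{L^2}\,e_j$. Then $QG=0$ and
\begin{equation}\label{e:G}
\rank G\lesssim\la^{-\beta},\qquad\|K-SG\|\lesssim\la^{\alpha/2},\qquad\|G\|\lesssim\max\{1,\la^{(\alpha-1)/2}\}.
\end{equation}
By (E), we have $\sum_{\la_j<2\la}\la_j^\alpha e_j^2\lesssim\la^{\alpha-\tau}$ if $\alpha\ge\tau$, and $\sum_{\la_j\ge2\la}\la_j^\alpha e_j^2\lesssim\la^{\alpha-\tau}$ if $\alpha<\tau$. The Cauchy--Schwarz inequality, combined with $\|F\|\le\sqrt\kappa$ in the second case, shows that $\|K-SG\|_\infty\lesssim\la^{(\alpha-\tau)/2}$. Hence, the second line of \eqref{e:main} is $\lesssim\la^{\alpha/2}$.

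For $\alpha\le1$, we have $\eta\sqrt\la\|G\|\lesssim\la^{\alpha/2}$, which already proves the last claim. Now let $\la\ge m^{-1/(\alpha+\beta)}$. For $\alpha>1$, we have $\eta\sqrt\la\|G\|\lesssim\sqrt{\ell/m}\lesssim\sqrt{\ln(6/\delta)}\,\la^{\alpha/2}$. Lastly, \eqref{e:eig} and (D) give $r/m\lesssim\la^{-\beta}/m\le\la^\alpha$.
\end{proof}

\begin{rem}
{\bf(a)} If $\HX$ is dense in $L^2$, then kEDMD is consistent for \emph{every} system: $\|K-\wh K_r\|\to0$ in probability whenever $\la\to0$ and $m\la/\ln m\to\infty$. To see this, use \eqref{e:main} with $SG=P_sK$ for fixed $s$, note that $r\le4\kappa/(3\la)$, and then let $s\to\infty$.

\smallskip\noindent
{\bf(b)} Small values of $\alpha$ occur naturally. Let $\mu$ be uniform on a smooth bounded domain, and let $\HY=H^s(\R^d)$ with $s>\max\{1,d/2\}$. The flow of a Lipschitz vector field is bi-Lipschitz, so $K$ maps $\HY$ boundedly into $H^1$, though in general not into $H^s$. For $0<\theta<1$, we have $\ran T^{\theta/2}=H^{\theta s}$ \cite[Section 4]{fs}. Hence, (R) holds with $\alpha=1/s$ and (E) with any $\tau>d/(2s)$. Corollary~\ref{c:rates} then gives the rate $m^{-p}$ for every $p<1/d$.
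\end{rem}

\section{Lower bounds}\label{s:lower}
We now show that both terms in the rate of Corollary~\ref{c:rates} are necessary. In this section, the constants $B_0,m_0,c>0$ depend only on $\alpha,\beta,\tau$, and we assume $B\ge B_0$.

\subsection{The limit of the sampled dictionary}
The first obstruction is the space $\bV$ itself. It therefore affects kEDMD with any data-dependent rank, and also ridge regression and reduced rank regression.

\begin{thm}\label{t:span}
Let $\calX=[0,1]$ with Lebesgue measure and $\calY=[0,2]$, and consider $\dot x=1$ at time $t=1$. Let $\gamma=\frac13\min\{\alpha,\beta\}$ and $q\in[1,\infty]$, where $q<\infty$ if $\tau=1$. Then there is a kernel for which this model belongs to $\calM$ and, for all $m\ge m_0$, with probability at least $1-m^{-\gamma/4}$,
\[
\sup_{\|\psi\|_{\HY}\le1}\dist_{L^2}(K\psi,\bV)\ge c\,\Big(\frac{\min\{q,\ln m\}}{m}\Big)^{\frac{\alpha}{2\tau}}.
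\]
\end{thm}

For $\tau<1$, the choice $q=\infty$ gives a single model with the full logarithm. For $\tau=1$, the worst-case bound follows with $q=\ln m$, and $q=1$ gives a single model with error at least $cm^{-\alpha/2}$.

\begin{proof}
\emph{The kernel.} Let $n_j=\lceil2^{\gamma j}\rceil$, and fix $j_0\ge1$ with $\sum_{j\ge j_0}n_j(2^{-2\gamma j}+2^{-j})\le\frac12$. Starting at $0$, place adjacent intervals $I_{jl}$ of length $2^{-2\gamma j}$ and $I'_{jl}$ of length $2^{-j}$, for $j\ge j_0$ and $1\le l\le n_j$. One further interval fills the rest of $[0,1]$. On each of these intervals $I$, consider the functions $\sqrt{2/|I|}\sin(p\pi(x-\inf I)/|I|)$, $p\ge1$, extended by zero to $\R$. Together, they form an orthonormal basis of $L^2$ consisting of continuous functions. Let $a_{jl}$ and $b_{jl}$ be the functions with $p=1$ on $I_{jl}$ and $I'_{jl}$, respectively, and enumerate all others as $s_1,s_2,\dots$. Put
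\[
\theta_j=\big(2^{-j}\min\{1,q/j\}\big)^{1/\tau},\qquad\omega_i=\big(2^{-i}\|s_i\|_\infty^{-2}\big)^{1/\tau}.
\]
Writing $f^{\otimes2}(x,x')=f(x)f(x')$, we define
\begin{align*}
k_0&=\sum_{j,l}\theta_j\big[(a_{jl}+b_{jl})^{\otimes2}+b_{jl}^{\otimes2}\big]+\sum_i\omega_is_i^{\otimes2},\\
k_1&=\sum_{j,l}\theta_j^\alpha\big[a_{jl}^{\otimes2}+2^{-j}b_{jl}^{\otimes2}\big]+\sum_i\omega_i^{1+\alpha}s_i^{\otimes2},
\end{align*}
and $k(x,x')=k_0(x,x')+k_1(x-1,x'-1)$. At each point, at most one term of each sum over $(j,l)$ is non-zero. These terms are bounded by $4\cdot2^j\theta_j\le4$ and $2\cdot2^{2\gamma j}\theta_j^\alpha\le2$, respectively, and both bounds tend to zero as $j\to\infty$. The $i$-th terms are bounded by $2^{-i}$. Hence, all series converge uniformly, and $k$ is continuous with $\kappa\le5$.

\emph{Membership in $\calM$.} The operator $T$ has the integral kernel $k_0$. Thus $Ts_i=\omega_is_i$, and on $\linspan\{a_{jl},b_{jl}\}$ it acts as $\theta_j\left(\begin{smallmatrix}1&1\\1&2\end{smallmatrix}\right)$, with eigenvalues in $[\theta_j/3,3\theta_j]$. As $\theta_j\le2^{-j}$ and $\omega_i\le2^{-i}$, the number of eigenvalues $\ge\veps$ is $O(\veps^{-\gamma})$, which gives (D). The sum in (E) is at most $\sup_j(3\theta_j)^\tau2^{j+1}+1\le7$. The operator $KK^*$ has the integral kernel $k_1$, and a comparison on each block shows that $KK^*\preceq3^\alpha T^\alpha$. By Douglas' factorization lemma \cite{douglas}, (R) holds with $\|A\|\le3^{\alpha/2}$.

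\emph{The error caused by an empty interval.} Suppose that $I'_{jl}$ contains no $x_i$. Then
\[
\ip{k(x_i,\cdot)}{a_{jl}-b_{jl}}_{L^2}=-\theta_jb_{jl}(x_i)=0\qquad\text{for all }i,
\]
so that $\bV\perp a_{jl}-b_{jl}$. Let $\psi=\theta_j^{\alpha/2}a_{jl}(\cdot-1)$. As $k-\psi^{\otimes2}$ is a positive semidefinite kernel, $\psi\in\HY$ with norm at most one. Since $K\psi=\theta_j^{\alpha/2}a_{jl}$, we obtain $\dist(K\psi,\bV)\ge\theta_j^{\alpha/2}/\sqrt2$.

\emph{Existence of an empty interval.} Choose $j$ with $2^{-j}\le\frac{\gamma\ln m}{4m}<2^{1-j}$. For large $m$, we have $j_0\le j\le2\ln m$, and hence $\theta_j^\tau\ge\gamma\min\{q,\ln m\}/(16m)$. Let $Z$ be the number of $l\le n_j$ for which $I'_{jl}$ contains no $x_i$. With $p=2^{-j}$ and $m$ large,
\[
\bE Z=n_j(1-p)^m\ge n_je^{-2pm}\ge(m/\ln m)^\gamma m^{-\gamma/2}\ge m^{\gamma/4}.
\]
Since $(1-2p)^m\le(1-p)^{2m}$, the variance of $Z$ is at most $\bE Z$. Chebyshev's inequality yields $\bP(Z=0)\le1/\bE Z\le m^{-\gamma/4}$.
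\end{proof}

\begin{rem}
The integral operator of this kernel on $L^2(0,2)$ is injective, and Lebesgue measure has full support. So the kernel also meets the compatibility assumptions (C1) and (C2) of \cite{source}.
\end{rem}

\subsection{The limit of all estimators}
The next proof follows Assouad's method \cite[Chapter 2]{tsybakov}. For $\alpha\ge1$ and general Markov kernels, the rate is known from \cite{klnp}. Here, it is realized by SDEs for all $\alpha>0$.

\begin{thm}\label{t:minimax}
For each $m\ge1$, there are $\calX,\calY,\mu,k$ with the following property. For every, possibly randomized, estimator $\wt K$, there is an SDE with Lipschitz coefficients whose model belongs to $\calM$ and satisfies
\[
\bP\Big(\|K-\wt K\|\ge c\,m^{-\frac{\alpha}{2(\alpha+\beta)}}\Big)\ge\frac18.
\]
If $\beta<\tau$, then $\calX,\calY,\mu,k$ do not depend on $m$.
\end{thm}
\begin{proof}
Write $x=(v,p,s)\in\R^2\times\R\times\R=\calY$, and let $\mu$ be Lebesgue measure on $\calX=[0,1]^4$. The Lipschitz functions
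\[
w_{jl}(v)=2^{1+j/2}\sin(2^j\pi v_1)\,\mathbf 1_{[l-1,l]}(2^jv_1)\cos(j\pi v_2),\qquad j\ge1,\ 1\le l\le2^j,
\]
together with the constant $1$, are orthonormal on $[0,1]^2$. Choose $n=2^{j_*}$ with $m^{\beta/(\alpha+\beta)}<n\le2m^{\beta/(\alpha+\beta)}$. Let $\mathcal J=\{1,2,\dots\}$ if $\beta<\tau$, and $\mathcal J=\{j_*\}$ if $\beta=\tau$. Let $\phi=\cos/\|\cos\|_{L^2(0,1)}$, and let $\chi:\R\to[0,1]$ be continuous with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. With $\psi_0(x)=\phi(p)(1-\chi(s))$, we define
\[
k(x,x')=\psi_0(x)\psi_0(x')+\phi(p)\phi(p')\chi(s)\chi(s')\Big(1+\sum_{j\in\mathcal J}2^{-j/\beta}\sum_lw_{jl}(v)w_{jl}(v')\Big).
\]
On $\calX$, the Mercer eigenfunctions are $\phi$ and $\phi w_{jl}$, with eigenvalues $1$ and $2^{-j/\beta}$. As $\sum_lw_{jl}^2\le4\cdot2^j$, the kernel is continuous and bounded, and (D) and (E) hold, all uniformly in $m$.

For $\omega\in\{\pm1\}^n$ and a constant $0<c_1\le\frac1{12}$, the function $g_\omega=\frac12+c_1m^{-1/2}\sum_l\omega_lw_{j_*l}$ takes values in $[\frac14,\frac34]$. Consider, at time $t=1$, the SDE
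\[
dv=0,\qquad dp=\sqrt{-2\ln g_\omega(v)}\,dW_t,\qquad ds=2\,dt.
\]
Starting in $\calX$, it arrives in $\{s\ge2\}$. There $\Phi_\calY(x)=\phi(p)\psi_0$, which also shows that $\|\psi_0\|_{\HY}=1$. From $\bE\cos(p+aW_1)=e^{-a^2/2}\cos p$ we obtain $K\psi=\ip{\psi}{\psi_0}\,\phi\,g_\omega$. Hence, (R) holds with $\|A\|^2=\frac14+c_1^2n^{1+\alpha/\beta}/m\le\frac14+2^{1+\alpha/\beta}$.

Two normal laws with equal means and variances $-2\ln g$ and $-2\ln g'$, where $g,g'\in[\frac14,\frac34]$, have Kullback--Leibler divergence at most $c_2(g-g')^2$ with an absolute constant $c_2$. If $\omega$ and $\omega'$ differ in one entry, the divergence of the two laws of the data is therefore at most $4c_2c_1^2$. For small $c_1$, their total variation distance is at most $\frac12$ by Pinsker's inequality.

Let $\omega$ be uniformly distributed, let $\wt\omega_l\in\{\pm1\}$ be the sign of $\ip{\wt K\psi_0}{\phi w_{j_*l}}_{L^2}$, and let $Z=\#\{l:\wt\omega_l\ne\omega_l\}$. By the above, each sign is wrong with probability at least $\frac14$. Thus $\bE Z\ge n/4$, and $Z\le n$ gives $\bP(Z\ge n/8)\ge\frac18$. The same then holds for some fixed $\omega$. By Bessel's inequality, $\|K-\wt K\|^2\ge c_1^2Z/m$, which proves the claim.
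\end{proof}

\section{An optimal estimator in the whole range}\label{s:optimal}
If the Mercer basis is available, Theorem~\ref{t:span} is easily circumvented. The estimator $\psi\mapsto\sum_{j\le r}\frac1m\sum_ie_j(x_i)\psi(y_i)\,e_j$ has mean squared Hilbert--Schmidt distance at most $\kappa r/m$ from $P_rK$, cf.\ the use of unlabeled data in \cite{cy}. We show that the optimal rate can be reached from the $m$ data pairs alone.

\begin{thm}\label{t:optimal}
Let $\delta\in(0,1)$. There is a randomized estimator $\wt K$, which is a linear operator of finite rank and uses only the data, the kernel, and $\alpha,\beta,B,\delta$, with the following property. For $m\ge m_0(\alpha,\beta,B,\delta)$ and every model in $\calM(\alpha,\beta,1,B)$, with probability at least $1-\delta$,
\[
\|K-\wt K\|\lesssim\sqrt{\ln(6/\delta)}\;m^{-\frac{\alpha}{2(\alpha+\beta)}}.
\]
\end{thm}

Note that $\calM(\alpha,\beta,\tau,B)\subset\calM(\alpha,\beta,1,B)$ for every $\tau$. For scalar outputs, non-linear predictors are known to avoid conditions like (E) in expectation \cite{fw,vz}. Here, we need a bound which holds for all observables at once, and an estimator which is linear in the observable. We use the link between Gaussian small balls and covering numbers \cite{kl,vv}, and the idea of Chernov and Vovk \cite{cv} to aggregate experts which each have their own loss function.

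\begin{prop}\label{p:agg}
Let $\la>0$, $J\in\N$, $n=\lfloor m/2\rfloor\ge1$, and $\veps=\sqrt{J/n}$. There is a randomized estimator $\wt K$ of rank at most $J$, using only the data, $k$, $\la$, and $J$, with the following property. Suppose that $\kappa\le1$ and that, for some bounded $G:\HY\to\HX$,
\[
\sum_{j\ge1}\ln(1+\la_j/\la)\le J-2,\qquad\rank G\le J,\qquad\|K-SG\|\le\veps,\qquad\sqrt\la\,\|G\|\le\veps.
\]
Then $\|K-\wt K\|\lesssim\veps$ with probability at least $1-3e^{-J}$, where the implied constant is absolute.
\end{prop}
\begin{proof}
\emph{Step 1: A random net.} Let $(f_i)$ be an orthonormal basis of $\HX$, and let $(\gamma_i)$ be independent standard normal variables. Set $\zeta(x)=(n\la)^{-1/2}\sum_i\gamma_if_i(x)$ where the series converges, and $\zeta(x)=0$ elsewhere. Draw $\lceil e^{2J}\rceil$ independent copies of $\zeta$ and clip their values to $[-1,1]$. Let $\calH$ be the resulting set of functions. It is constructed without $\mu$ and has at most $e^{3J}$ elements.

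As an element of $L^2$, $\zeta$ is centered Gaussian with covariance $T/(n\la)$. Therefore,
\[
\bP(\|\zeta\|_2\le\veps)\ge\bE e^{-n\|\zeta\|_2^2/2}-e^{-J/2}=\prod_j(1+\la_j/\la)^{-1/2}-e^{-J/2}\ge e^{-J/2}.
\]
Let $\|\psi\|\le1$. Subtracting $G\psi$ from $\zeta$ shifts $(\gamma_i)$ by a sequence of squared $\ell^2$-norm $n\la\|G\psi\|^2\le J$. By the Cameron--Martin formula, such a shift leaves a symmetric set with at least $e^{-J/2}$ times its probability. Thus
\[
\bP(\|\zeta-K\psi\|_2\le2\veps)\ge\bP(\|\zeta-G\psi\|_2\le\veps)\ge e^{-J}.
\]
Consequently, a maximal subset of $\{K\psi:\|\psi\|\le1\}$ with mutual distances greater than $4\veps$ has at most $e^J$ elements. The probability that one of them is farther than $2\veps$ from all copies of $\zeta$ is at most $e^J\exp(-e^J)\le e^{-J}$. As $|K\psi|\le1$, clipping does not increase these distances. Hence, with probability at least $1-e^{-J}$,
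\begin{equation}\label{e:net}
\min_{h\in\calH}\|h-K\psi\|_2\le6\veps\qquad\text{whenever }\|\psi\|\le1.
\end{equation}
From now on, we condition on such a set $\calH$.

\emph{Step 2: Selecting the relevant observables.} For $h\in\calH$, let
\[
\wh v_h=\frac1n\sum_{i=1}^nh(x_i)\Phi_\calY(y_i),\qquad\wh s_h=\Big(\frac1n\sum_{i=1}^nh(x_i)^2\Big)^{1/2}.
\]
Then $\bE\wh v_h=K^*h$ and $\bE\wh s_h^{\,2}=\|h\|_2^2$. For a subspace $U\subset\HY$ with $1\le\dim U\le J$, set
\[
\Theta(U)=\max_{h\in\calH}\frac{\dist(\wh v_h,U)}{\wh s_h+\veps}.
\]
From a fixed countable dense family of such subspaces, choose the first $U$ with $\Theta(U)\le\inf\Theta+\veps$.

By Bernstein's inequality in Hilbert spaces \cite[Theorem 6.14]{sc}, the mean of $n$ independent centered variables with $\|Z_i\|\le b$ and $\bE\|Z_i\|^2\le a^2$ has norm $\lesssim a\sqrt{z/n}+bz/n$ with probability at least $1-e^{-z}$, for $z\ge1$. We apply this with $z=4J$ to the centered pairs $(h(x_i)\Phi_\calY(y_i),h(x_i)^2)$, for which $a^2=2\|h\|_2^2$ and $b=2\sqrt2$ are admissible. With probability at least $1-e^{-J}$, we obtain
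\begin{equation}\label{e:bern}
\|\wh v_h-K^*h\|+\big|\wh s_h^{\,2}-\|h\|_2^2\big|\lesssim\veps(\|h\|_2+\veps)\qquad\text{for all }h\in\calH.
\end{equation}
In particular, $\wh s_h+\veps$ and $\|h\|_2+\veps$ agree up to absolute factors. Since $\dist(K^*h,\ran G^*)\le\|(K-SG)^*h\|\le\veps\|h\|_2$, we have $\inf\Theta\lesssim\veps$, and thus $\Theta(U)\lesssim\veps$. Using \eqref{e:bern} again, we find that $\dist(K^*h,U)\lesssim\veps(\|h\|_2+\veps)$ for all $h\in\calH$. For a unit vector $\psi\perp U$, choose $h$ according to \eqref{e:net}. Then
\[
\|K\psi\|_2^2\le\ip{\psi}{K^*h}+6\veps\|K\psi\|_2\lesssim\veps(\|K\psi\|_2+\veps).
\]
This shows that $\|K|_{U^\perp}\|\lesssim\veps$.

\emph{Step 3: Aggregation.} Let $\calE$ be a $\frac12$-net of the unit sphere of $U$ with at most $5^J$ elements. Then $\calE$ spans $U$, and $\calE\times\calH$ has at most $e^{5J}$ elements. Start with the weights $w_{n+1}\equiv1$ on $\calE\times\calH$. For $i=n+1,\dots,2n$, define
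\begin{align*}
F_i(x)&=\argmin_{z\in U,\ \|z\|\le1}\ \sum_{\psi,h}w_i(\psi,h)\big(\ip{z}{\psi}-h(x)\big)^2,\qquad x\in\calX,\\
\Delta_i(\psi,h)&=\big(\ip{F_i(x_i)}{\psi}-\psi(y_i)\big)^2-\big(h(x_i)-\psi(y_i)\big)^2,\\
w_{i+1}(\psi,h)&=w_i(\psi,h)\exp\big(\Delta_i(\psi,h)/16\big).
\end{align*}
The minimizer is unique by strict convexity. The estimator is
\[
(\wt K\psi)(x)=\frac1n\sum_{i=n+1}^{2n}\ip{F_i(x)}{\psi},\qquad\psi\in\HY.
\]
It is linear and vanishes on $U^\perp$.

We first show that the total weight does not increase. Abbreviate $a=\ip{F_i(x_i)}{\psi}$, $b=h(x_i)$, and $c=\psi(y_i)$, all of which lie in $[-1,1]$. Then
\[
\Delta_i=-(a-b)^2-2(a-b)(c-a),\qquad|\Delta_i|\le4|a-b|.
\]
The orthogonal projection $z_i$ of $\Phi_\calY(y_i)$ onto $U$ is feasible in the definition of $F_i(x_i)$, and $c=\ip{z_i}{\psi}$. First-order optimality thus yields $\sum_{\psi,h}w_i\,(a-b)(c-a)\ge0$. With $e^s\le1+s+s^2$ for $|s|\le1$, we get
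\[
\sum_{\psi,h}w_{i+1}\le\sum_{\psi,h}w_i\Big(1+\frac{\Delta_i}{16}+\frac{(a-b)^2}{16}\Big)\le\sum_{\psi,h}w_i.
\]
Hence, every final weight is at most $e^{5J}$. That is, $\sum_i\Delta_i(\psi,h)\le80J$ for all $(\psi,h)$.

\emph{Step 4: The error on $U$.} Condition also on the first $n$ data pairs, and fix $(\psi,h)\in\calE\times\calH$. Let $D_i=\|\ip{F_i(\cdot)}{\psi}-K\psi\|_2^2$ and $D=\|h-K\psi\|_2^2$. Let $\bE_i$ denote the expectation given the data of index less than $i$. Then $\bE_i\Delta_i=D_i-D$ and $\bE_i\Delta_i^2\le32(D_i+D)$, so that
\[
\bE_ie^{-\Delta_i/64}\le1-\frac{D_i-3D}{128}\le\exp\Big(-\frac{D_i-3D}{128}\Big).
\]
It follows that $\exp\big(\frac1{128}\sum_i(D_i-3D-2\Delta_i)\big)$ has mean at most one. By Markov's inequality and a union bound, with probability at least $1-e^{-J}$, all pairs $(\psi,h)$ satisfy
\[
\sum_iD_i\le3nD+2\sum_i\Delta_i+768J\le3nD+928J.
\]
For $\psi\in\calE$, choose $h$ according to \eqref{e:net}. By convexity, $\|(K-\wt K)\psi\|_2^2\le\frac1n\sum_iD_i\le1036\,\veps^2$. The norm of a linear operator on $U$ is at most twice its maximum over $\calE$, so $\|(K-\wt K)|_U\|\lesssim\veps$. Together with Step 2, this proves the proposition.
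\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{t:optimal}}]
For $\alpha>1$, we use kEDMD with $r=\#\{j\ge1:\wh\la_j\ge\la\}$ and Corollary~\ref{c:rates} with $\tau=1$. Let $\alpha\le1$. Replacing $k$ by $k/B$ only changes constants, so we may assume that $\kappa\le1$. Let $\la=m^{-1/(\alpha+\beta)}$. If $\beta<1$, then (D) gives
\[
\sum_{j\ge1}\ln(1+\la_j/\la)\le(B/\la)^\beta\int_0^\infty\ln(1+s^{-1/\beta})\,ds\lesssim\la^{-\beta}.
\]
If $\beta=1$, the sum is at most $\kappa/\la$. Now take $J=\lceil c'\la^{-\beta}\rceil$ with a large constant $c'=c'(\alpha,\beta,B)$, and note that $\la^{-\beta}/m=\la^\alpha$. By \eqref{e:G}, the assumptions of Proposition~\ref{p:agg} hold, with $\veps\lesssim\la^{\alpha/2}$. Finally, $3e^{-J}\le\delta$ for large $m$.
\end{proof}

\begin{rem}
The estimator of Proposition~\ref{p:agg} handles exponentially many functions, and its purpose is to identify the minimax rate. We do not know whether, for $\alpha+\beta\le\tau$ and unknown $\mu$, this rate can be attained in polynomial time.
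\end{rem}

\section{Extension to deterministic control-affine systems}\label{s:control}
Consider $\dot x=f(x)+\sum_{l=1}^{n_u}u_lg_l(x)$ with constant controls $u\in\mathcal U$ and time-$t$ flows $\varphi_u^t:\calX\to\calY$. Let $K_u$ be the corresponding Koopman operator, and let $\wh K_r^{(u)}$ be the kEDMD estimator for the data $(x_i,\varphi_u^t(x_i))$, with the same points $x_i$ for all $u$. In \cite{source}, data are collected only for $u^0=0$ and for non-zero multiples $u^1,\dots,u^{n_u}\in\mathcal U$ of the unit vectors. Writing $u=\sum_la_l(u)u^l$ with $\sum_la_l(u)=1$, one then uses the bilinear surrogate $\wh K_{r,u}=\sum_la_l(u)\wh K_r^{(u^l)}$. Define
\[
\epsilon(t)=\sup_{u\in\mathcal U,\ x\in\calX}\Big\|\Phi_\calY(\varphi_u^t(x))-\sum_la_l(u)\Phi_\calY(\varphi_{u^l}^t(x))\Big\|.
\]
For compact $\calY$ and $\mathcal U$, $C^1$ vector fields, and a $C^2$ feature map, Taylor's theorem gives $\epsilon(t)\le C_\Phi t^2$, see the proof of \cite[Theorem 5.1]{source}. The operator norm bound obtained there contains the term $\kappa C_\Phi t^2/\wh\la_r$, which grows with the rank. This growth can be removed.

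\begin{cor}
For each $u\in\mathcal U$, both bounds of Theorem~{\rm\ref{t:main}} hold for $K_u$ and $\wh K_{r,u}$ in place of $K$ and $\wh K_r$, with $\varsigma=0$ and the additional summand $\frac2{\sqrt3}\epsilon(t)$.
\end{cor}
\begin{proof}
Let $\wh Z_u$ be the operator $\wh Z$ for the control $u$. Then $\wh K_r^{(u)}-\wh K_{r,u}=L\big(\wh Z_u-\sum_la_l(u)\wh Z_{u^l}\big)$, and the operator in parentheses has norm at most $\epsilon(t)$. Apply Theorem~\ref{t:main} to $\wh K_r^{(u)}$, and note that \eqref{e:L} holds on the event used in its proof.
\end{proof}

\end{document}
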